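\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\bF}{\mathbf F}
\newcommand{\PP}{\mathbb P}

\title{Doubly exponential cycle expansion for the Lyapunov exponent
of a product of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle expansion for the Lyapunov exponent is constructed in which the
number of correct digits grows exponentially with the length $N$ of the
longest cycle. The error is proved to be at most $\exp(-e^{cN})$ for
large $N$ and every finite set of invertible $d\times d$ matrices that
are positive or, more generally, dominated. The best previous bound for a
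cycle expansion is $\exp(-cN^{1+1/(d-1)})$. The formula uses only the
largest eigenvalue of each cycle, and applies to the free energy and heat
capacity of the random field Ising chain. It is obtained by writing the
exponent as the value of a zero-sum game played with cycles.
\end{abstract}

The free energy of a disordered spin chain, the inverse localization
length of a wire, and the entropy rate of a hidden Markov chain are all
growth rates of products of random matrices. This rate, the Lyapunov
exponent, is seldom known in closed form. One way to compute it is to
replace the random sample by short periodic samples, or cycles, and to
combine their eigenvalues. The number of cycles grows exponentially with
their length, so the merit of such a formula is the number of digits it
extracts from the cycles of length at most $N$.

Mainieri \cite{Mainieri} obtained a formula of this kind from a zeta
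function and observed that the number of digits grows linearly in $N$.
Bai \cite{Bai} accelerated it with a spectral determinant. Pollicott
\cite{Pollicott} proved that for invertible positive $d\times d$ matrices
a determinant gives of the order of $N^{1+1/(d-1)}$ digits. Jurga and
Morris \cite{JM} made the constants explicit for $d=2$, and Wang and
Steinsaltz \cite{WS} treated Markovian products, but to our knowledge the
rate has not been improved. In this Letter it is shown that the same
cycles yield $e^{cN}$ digits, in every dimension and with no
irreducibility or genericity assumption (table~\ref{methods}).

The gain comes from letting the cycles determine their own weights.
Cvitanovi\'c {\it et al.} \cite{Beyond} pointed out that analyticity
relates different cycles in ways that trace formulas ignore. Matrices of
cross-correlated orbit sums were used by Main {\it et al.} \cite{Main},
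and orbit weights were fitted by least squares by Pughe-Sanford
{\it et al.} \cite{LSW}. The game used here and its error bound appear to
be new. The proof borrows the alternating sum of traces of Ruelle
\cite{Ruelle76}, the majorant method for Fuchsian equations \cite{BG},
and the idea of lowering a doubling index by passing to smaller scales,
as in the work of Logunov \cite{Logunov}.

\begin{table}[t]
\centering
\begin{tabular}{llll}
method & eigenvalues used & error & cycles for $L$ digits\\ \hline
Zeta function & largest & $e^{-cN}$ & $\exp(CL)$\\
Determinant & all & $\exp(-cN^{1+1/(d-1)})$ & $\exp(CL^{1-1/d})$\\
Game (\ref{game}) & largest & $\exp(-e^{cN})$ & $L^{C}$
\end{tabular}
\caption{Cycle expansions for invertible positive matrices, using cycles
of length at most $N$. The constants depend on the matrices.}
\label{methods}
\end{table}

Let $A_1,\dots,A_k$ be real invertible $d\times d$ matrices, drawn
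independently with probabilities $p_i$. For a word $w=i_1\cdots i_n$ of
length $|w|=n\ge1$, let $A_w=A_{i_1}\cdots A_{i_n}$ and let $\rho(w)$ be
the spectral radius of $A_w$. With $\langle\cdot\rangle_n$ the average
over words of length $n$, the Lyapunov exponent is
\begin{equation}
 \gamma=\lim_{n\to\infty}\frac1n\langle\ln\|A_w\|\rangle_n .
\end{equation}
If a matrix $A$ has a simple eigenvalue that exceeds all others in
modulus, we call it the leading eigenvalue $\lambda(A)$. The set of
matrices is {\em dominated} if every $A_w$ has a leading eigenvalue and
the corresponding spectral projectors $P_w$ satisfy
\begin{equation}
 \|A_w/\lambda(A_w)-P_w\|\le C\theta^{|w|},\qquad
 \|P_w\|\le C,\qquad |\tr P_uP_v|\ge 1/C
 \label{dom}
\end{equation}
for all words, with $\theta<1$. Constants $C$ may change from line to
line and never depend on the probabilities. Positive matrices satisfy
(\ref{dom}) by Birkhoff's contraction theorem \cite{Birkhoff}. So does
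any set for which the ratio of the second to the first singular value of
$A_w$ decays exponentially in $|w|$, because such a set has a dominated
splitting \cite{BochiGourmelon}. Under (\ref{dom}),
$\ln\|A_w\|=\ln\rho(w)+O(1)$.

The zeta function of Ref.~\cite{Mainieri} is
$\zeta(z,\alpha)=\exp\sum_n z^n\langle\rho^\alpha\rangle_n/n$. It
satisfies
\[
 -\partial_\alpha\zeta^{-1}(z,0)=(1-z)\sum_{n\ge1}
 \frac{z^n}{n}\langle\ln\rho\rangle_n ,
\]
and truncating this series at order $N$ and setting $z=1$ leaves
$\langle\ln\rho\rangle_N/N$. Each cycle is thus weighted by its
probability. To free the weights, cut the cycles in two and form the
matrix
\begin{equation}
 M_{uv}=\sum_i p_i\ln\rho(uiv)-\ln\rho(uv),\qquad 1\le|u|,|v|\le n .
\end{equation}
Let $\cC_n$ be the set of real weights $\xi$ on the words of length at
most $n$ with $\sum\xi_u=1$ and $\sum|\xi_u|\le2$. The new approximation
is
\begin{equation}
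 \gamma_n=\min_{\xi\in\cC_n}\ \max_{\eta\in\cC_n}\
 \sum_{u,v}\xi_uM_{uv}\eta_v .
 \label{game}
\end{equation}
It involves cycles of length at most $N=2n+1$. The inner maximum equals
$\frac32\max_v(\xi M)_v-\frac12\min_v(\xi M)_v$, so (\ref{game}) is a
linear program. It is also well conditioned: errors of at most $\epsilon$
in the numbers $\ln\rho(w)$ change $\gamma_n$ by at most $8\epsilon$.

\begin{theorem}
For every finite dominated set of invertible real matrices there are
$c>0$ and $n_0$ such that, for all probabilities $p_i$ and all
$n\ge n_0$,
\begin{equation}
 |\gamma_n-\gamma|\le\exp(-e^{cn}) .
 \label{main}
\end{equation}
\end{theorem}

It is enough to find one $\xi^*\in\cC_n$ for which
\begin{equation}
 |(\xi^*M)_v-\gamma|\le\epsilon,\qquad
 |(M\xi^*)_u-\gamma|\le\epsilon
 \label{equalizer}
\end{equation}
for all $u$ and $v$, with $\epsilon=C\exp(-e^{cn})$. Indeed, the choice
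$\xi=\xi^*$ gives $\gamma_n\le\gamma+2\epsilon$, the choice $\eta=\xi^*$
gives $\gamma_n\ge\gamma-2\epsilon$, and the constant is absorbed by
decreasing $c$. We will show that the rows and columns of $M$ are values
of holomorphic functions that solve one differential equation. A solution
that is small on the short words will turn out to be small on all long
words, and $\xi^*$ will follow by duality.

We begin with a reduction. Put the $A_i$ in a common block triangular
form with diagonal blocks irreducible over $\mathbb C$. Each $P_w$ has
exactly one nonzero diagonal block, and it is the same block for all $w$
because $\tr P_uP_v\ne0$. Keeping only this block, which acts on a space
$V$, preserves (\ref{dom}) and the real numbers $\lambda(A_w)$. If
$\dim V=1$ then $M_{uv}=\gamma$ and there is nothing to prove, so let
$\dim V\ge2$.

Nonzero matrices will be regarded as points of the projective space
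$\PP=\PP(\operatorname{End}V)$, on which the maps $T_{uv}A=A_uAA_v$ act
as automorphisms. Let $\Gamma$ be the set of all $A_w$ and $\Sigma$ the
closure of the set of all $P_w$. By (\ref{dom}), $\Sigma$ is also the set
of limits of $A_w$ as $|w|\to\infty$. Hence, for every $b\ge1$,
\begin{equation}
 \Sigma=\bigcup_{|u|=|v|=b}T_{uv}\Sigma .
 \label{selfsim}
\end{equation}
The points of $\Sigma$ are projectors of rank one, and no product of two
of them vanishes. So $\Gamma\cup\Sigma$ is a compact semigroup, and a
product with a factor in $\Sigma$ lies in $\Sigma$. By compactness,
$\Sigma$ has an open neighborhood $U_0\subset\PP$ such that
$\|P_uAP_v\|\ge\|A\|/C$ for all $A\in U_0\cup\Gamma\cup\{1\}$. Since
$P_uAP_v$ is a multiple of $P_uP_v$, for these $A$ we have
\begin{equation}
 \dist(T_{uv}A,\,P_uP_v)\le C\theta^{\min(|u|,|v|)} .
 \label{contract}
\end{equation}

The columns and rows of $M$ are the values on $\Gamma$ of the
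{\em payoff functions}
\begin{equation}
 F(A)=\frac12\sum_ip_i\ln\frac{\lambda(AB_i)^2}{\lambda(AB)^2},
 \label{payoff}
\end{equation}
where $(B_i,B)$ is $(A_iA_v,A_v)$ or $(A_uA_i,A_u)$. For $A\in\Sigma$
the ratios are positive and bounded away from $0$ and $\infty$, uniformly
in $u$ and $v$. Simple eigenvalues vary holomorphically. After shrinking
$U_0$, compactness therefore shows that all payoff functions are
holomorphic on $U_0$ with a common bound. Moreover,
\begin{equation}
 \lim_{n\to\infty}\frac1n\sum_{j=1}^n\langle F(A_w)\rangle_j=\gamma ,
 \label{cesaro}
\end{equation}
because the sum telescopes. For a column, its $j$th term is
$\langle\ln\rho(wv)\rangle_{j+1}-\langle\ln\rho(wv)\rangle_j$, and
similarly for a row.

Next we need the group behind the product; the standard facts on
reductive groups used here can be found in Ref.~\cite{Knapp}. Let
$G\subset GL(V)$ be the Zariski closure of the set of nonzero multiples
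of the $A_w$. It is a group that acts irreducibly, so it is reductive.
Its identity component $G^0$ also acts irreducibly. To see this, note
that $V$ is a sum of irreducible $G^0$-modules, and that $P_w$ preserves
every $G^0$-submodule because it is a limit of elements of $G^0$. As
$P_w$ has rank one, exactly one irreducible submodule is not annihilated
by it. Since $P_wA_iP_w\ne0$, each $A_i$ maps this submodule to itself,
so the submodule is $V$.

Give $V$ an inner product invariant under a maximal compact subgroup $K$
of $G$, and give $\PP$ the resulting Fubini--Study distance. Let $e$ be a
unit highest weight vector and $\Pi$ the orthogonal projector on it. The
orbit $Y$ of the line of $e$ is the only closed $G^0$-orbit in $\PP(V)$,
so it is preserved by $G$. It spans $V$, and iteration shows that it
contains the leading eigendirection of every element of $G$ that has one.
The same holds in the dual space. Therefore, if $X$ is the closure of $G$
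in $\PP$ and $Z=G^0\Pi G^0$, then
\[
 \Sigma\subset Z\subset X .
\]
The set $Z$ is a compact complex manifold invariant under $G\times G$,
and $K\times K$ acts on it transitively by isometries of $\PP$. The
Zariski closure of $\Gamma$ is $X$. That of $\Sigma$ is invariant under
$G\times G$, and so it is $Z$. These two facts have a local version.

\begin{lemma}\label{dense}
A function holomorphic near $P_w$ in $\PP$ that vanishes there on
$\Gamma$ also vanishes on $X$ near $P_w$. The same holds with $\Sigma$
and $Z$ in place of $\Gamma$ and $X$.
\end{lemma}

\begin{proof}
Both $\Gamma$ and $\Sigma$ lie in the affine chart $\tr P_wA=1$. With
$P_w$ as origin, $T=T_{ww}$ is a linear map of this chart whose
eigenvalues have moduli in $(0,1)$. Use Jordan coordinates, and assign to
each monomial the product of the moduli belonging to its factors.
Grouping the Taylor series of the function by this number gives
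$f=\sum_\tau f_\tau$, where each $f_\tau$ is a polynomial and the values
$\tau$ decrease to zero.

Fix $A$ in $\Gamma$, or in $\Sigma$. Then $f(T^jA)=0$ for large $j$. The
sequence $f_\tau(T^jA)$ is a sum of polynomials in $j$ times $j$th powers
of numbers of modulus $\tau$. Suppose that one of these sequences is not
identically zero, and take the largest such $\tau$. For any $\delta>0$, a
coordinate of $T^jA$ with eigenvalue $\mu$ is $O(|\mu|^{(1-\delta)j})$.
By absolute convergence of the Taylor series, the remaining terms add up
to $O(\tau_1^j)$ with $\tau_1<\tau$, and they cannot cancel the sequence.
So every $f_\tau$ vanishes at every such $A$, and hence on the Zariski
closure.
\end{proof}

The differential equation comes from the Casimir operator $\Omega$ of the
form $\tr(EE')$ on the Lie algebra $\mathfrak g$ of $G$. It commutes with
left and right translations. It also acts on functions holomorphic on
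open subsets of $\PP$, because $G$ acts on $\PP$ by right multiplication.
Let $L\subset G$ be the subgroup that preserves both the line of $e$ and
$e^\perp$. It is closed under adjoints, so the compact group
$K_L=K\cap L$ is Zariski dense in it. Decompose
$\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$, where
$\mathfrak l\oplus\mathfrak u^+$ is the stabilizer of the line of $e$.
If $E_a^\pm$ are dual bases of root vectors of $\mathfrak u^\pm$, then
\begin{equation}
 \Omega=\Omega_L+H+2\sum_aE_a^-E_a^+ ,
 \label{casimir}
\end{equation}
where $\Omega_L$ is the Casimir operator of $L$ and
$H=\sum_a[E_a^+,E_a^-]$ is central in $\mathfrak l$.

\begin{lemma}\label{pde}
There is a monic polynomial $q$ with $q(0)=0$ such that
$q(\Omega)\ln\lambda=0$ near every $g_0\in G$ that has a leading
eigenvalue.
\end{lemma}

\begin{proof}
The map $g_0$ has an attracting fixed point in $Y$, so all $g$ near $g_0$
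map a suitable coordinate ball of $Y$ strictly into itself. For an
integer $\alpha$, let $g$ act by pullback on the holomorphic $j$-forms on
this ball with values in the line bundle of homogeneous functions of
degree $\alpha$. By the trace formula for holomorphic contractions
\cite{Ruelle76}, this operator is nuclear and its trace is
\[
 \Theta_j(g)=\lambda(g)^\alpha\,
 \frac{\tr\wedge^j g'}{\det(1-g')} ,
\]
where $g'$ is the derivative at the fixed point. Thus
$\sum_j(-1)^j\Theta_j=\lambda^\alpha$.

Applying $\Omega$ in the variable $g$ composes the pullback with the
action of $\Omega$ on local sections. On a homogeneous bundle over $Y$
with irreducible fiber this action is a scalar, by (\ref{casimir}):
$\mathfrak u^+$ acts trivially on the fiber, and Schur's lemma applies to
$\Omega_L+H$. Our bundles have finite filtrations with quotients of this
kind, and the scalars are polynomials in $\alpha$. Hence
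$q_\alpha(\Omega)\lambda^\alpha=0$ for a monic polynomial $q_\alpha$
whose coefficients are polynomials in $\alpha$ and do not depend on
$g_0$. The expression $\lambda^{-\alpha}q_\alpha(\Omega)\lambda^\alpha$
is a polynomial in $\alpha$, so it vanishes for all complex $\alpha$.
Differentiating at $\alpha=0$ shows that $q_0(\Omega)\ln\lambda$ is
constant. Take $q(t)=tq_0(t)$.
\end{proof}

Let $\cF$ be the space of holomorphic functions on $U_0$ that satisfy
$q(\Omega)F=0$ at the points of $G$. It contains the constants and the
payoff functions. Write $\|F\|_S$ for the supremum of $|F|$ on a set $S$.
Let $X_\epsilon$ and $Z_\epsilon$ consist of the points of $X$ and $Z$ at
distance less than $\epsilon$ from $\Sigma$, and let the tube
$Z_\epsilon^\delta$ consist of the points of $X$ at distance less than
$\delta$ from $Z_\epsilon$. Long words lie very close to $Z$, so they
could miss a function that vanishes to high order along $Z$. The equation
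excludes this.

\begin{lemma}\label{tube}
For every small $\epsilon>0$ there is $\epsilon'\in(0,\epsilon)$ with the
following property. For every small $\delta>0$ there is $C_\delta$ such
that
\[
 \|F\|_{X_{\epsilon'}}\le C_\delta\|F\|_{Z_\epsilon^\delta}
 \qquad\text{for all }F\in\cF .
\]
\end{lemma}

\begin{proof}
We bound $F$ near a given point of $\Sigma$, which an element of
$K\times K$ moves to $\Pi$. Every $g\in G$ close to $\Pi$ in $\PP$
factors as $g=xly$, with $x\in\exp\mathfrak u^-$ and
$y\in\exp\mathfrak u^+$ close to $1$ and $l\in L$ close to $\Pi$. Here
$x$ is determined by the line of $ge$, and $y$ by that of $e^*g$. Up to a
scalar $l=1\oplus l'$, where $l'$ acts on $e^\perp$ and is small. Let
$(x,y)$ range over a closed polydisc of radius $t_0\le1$ in exponential
coordinates, so small that $x\Pi y$ stays within $\epsilon/2$ of $\Pi$.

Grading $V$ by depth below the highest weight gives a one-parameter group
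$a_s\in L$, $s\in\mathbb C^*$, which is unitary for $|s|=1$. It fixes $e$
and multiplies the other weight vectors by positive integer powers of
$s$. Also $\Ad(a_s)E_b^-=s^{i_b}E_b^-$ with $i_b\ge1$. Let $I$ bound all
these exponents. The vector $\bF=(F,\Omega F,\dots,\Omega^{\deg q-1}F)$
satisfies $\Omega\bF=Q\bF$, with $Q$ the companion matrix of $q$. Expand
\[
 \bF(xa_sly)=\sum_{j\ge0}s^j\,\bF_j(x,l,y) .
\]
As a function of $l$, $\bF_j$ is a polynomial in the entries of $l'$
whose monomials have degrees between $j/I$ and $j$. Replacing $l$ by
$a_sl$ multiplies it by $s^j$.

By invariance, $\Omega$ may be evaluated by inserting (\ref{casimir})
between $l$ and $y$. Moving $E_a^-$ to the left of $a_sl$ and comparing
powers of $s$ gives
\begin{equation}
 (\Omega_L+H-Q)\bF_j=-2\sum_{a,b}\Ad(l)_{ba}\,
 \partial_b^-\partial_a^+\bF_{j-i_b} ,
 \label{recursion}
\end{equation}
where $\partial_b^-$ and $\partial_a^+$ are the invariant vector fields
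of $E_b^-$ and $E_a^+$ in the variables $x$ and $y$.

In $L^2(K_L)$ the operator $\Omega_L$ is the nonnegative Laplacian. If
$f(a_sl)=s^jf(l)$ then $j\|f\|\le C\|\nabla f\|$. So for $j$ larger than
some $j_0>I$,
\[
 \operatorname{Re}\big((\Omega_L+H-Q)f,f\big)
 \ge\|\nabla f\|^2-C\|\nabla f\|\,\|f\|-C\|f\|^2
 \ge j^2\|f\|^2/C .
\]
Let $|\bF_j|_t$ be the supremum of the $L^2(K_L)$ norm of $\bF_j$ over
the polydisc of radius $t$, and put
$\mu_j=\sup_{t<t_0}(t_0-t)^{2j}|\bF_j|_t$. Cauchy's estimate between the
radii $t$ and $t+(t_0-t)/j$ gives, for $1\le i\le I$ and $j>j_0$,
\[
 |\partial_b^-\partial_a^+\bF_{j-i}|_t\le
 Cj^2(1-1/j)^{-2j}(t_0-t)^{-2j}\mu_{j-i} .
\]
The two factors $j^2$ cancel in (\ref{recursion}). Therefore
$\mu_j\le C\max_{1\le i\le I}\mu_{j-i}$ for $j>j_0$, and
$|\bF_j|_{t_0/2}\le C^j\mu$ for all $j$, where
$\mu=\max_{i\le j_0}\mu_i$.

To pass from $K_L$ to small $l'$, apply the Cauchy--Schwarz inequality to
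the Peter--Weyl series of $\bF_j$. The representations that occur are
summands of $(l')^{\otimes m}$ with $j/I\le m\le j$, and their matrix
coefficients span a space of dimension at most $(j+1)^{d^2}$. For
$\|l'\|\le1$ and $(x,y)$ in the polydisc of radius $t_0/2$ this gives
\[
 |\bF_j(x,l,y)|\le(j+1)^{d^2}\|l'\|^{j/I}C^j\mu .
\]
Summing at $s=1$ shows that $|F|\le C\mu$ at the points of $G$, and hence
of $X$, within some distance $\epsilon'$ of $\Pi$. This $\epsilon'$ does
not involve $\delta$.

Finally, compute $\bF_0,\dots,\bF_{j_0}$ by Cauchy's formula on a circle
$|s|=s_0$. If $s_0$ is small enough, the points $xa_sly$ with $l\in K_L$
form a compact subset of the manifold $G$ inside the open tube
$Z_\epsilon^\delta$. On this set Cauchy's estimates bound the derivatives
that make up $\bF$. Thus $\mu\le C_\delta\|F\|_{Z_\epsilon^\delta}$.
\end{proof}

Fix a small $\epsilon_1$. In the notation of lemma~\ref{tube}, put
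$\epsilon_2=\epsilon_1'$, $\epsilon_3=\epsilon_2/2$ and
$\epsilon_4=\epsilon_3'$, and let $U=X_{\epsilon_2}$ and
$U'=X_{\epsilon_4}$. Small balls of $Z$ are connected, so every component
of $Z\cap U$ meets $\Sigma$ and hence contains some $P_w$. By
(\ref{contract}) there is a length $b$ such that, whenever
$|u|,|v|\ge b$,
\[
 T_{uv}U_0\subset U_0,\qquad T_{uv}(X\cap U_0)\subset U',\qquad
 A_uA_v\in U' .
\]
For these maps $F\circ T_{uv}\in\cF$ whenever $F\in\cF$. When
$\|F\|_{U'}>0$, define the {\em doubling index}
\[
 \kappa(F)=\ln\big(\|F\|_U/\|F\|_{U'}\big) ,
\]
which plays the part of the degree of a polynomial. The double
exponential in (\ref{main}) arises because a bounded number of letters is
enough to halve it.

\begin{lemma}\label{halve}
There is $m$ such that every $F\in\cF$ with $\kappa(F)\ge m$ admits a map
$T=T_{uv}$, $b\le|u|=|v|\le m$, for which
\[
 \kappa(F\circ T)\le\kappa(F)/2,\qquad
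 \|F\circ T\|_{U'}\ge e^{-m\kappa(F)}\|F\|_U .
\]
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $F_m$ for each $m$, with
$\|F_m\|_U=1$ and $\kappa_m=\kappa(F_m)\ge m$. Put
$\phi_m=\kappa_m^{-1}\ln|F_m|$, and for $z\in Z\cap U$ let
\[
 \phi(z)=\limsup_{m\to\infty,\ A\to z,\ A\in X}\phi_m(A)\le0 .
\]
Near any $z_0\in Z\cap U$ there are maps $\sigma_zA=g(z)Ah(z)$, with $g$
and $h$ in $G$ and holomorphic in $z\in Z$, such that $\sigma_zz_0=z$ and
$\sigma_{z_0}$ is the identity. Take the supremum of
$\phi_{m'}(\sigma_zA)$ over $m'\ge m$ and over $A\in X$ within $\delta$
of $z_0$. Its upper regularization is plurisubharmonic in $z$, and it
decreases to $\phi$ as $m\to\infty$ and $\delta\to0$. So on each
component of $Z\cap U$ the function $\phi$ is plurisubharmonic or
identically $-\infty$.

Since $\|F_m\|_{U'}=e^{-\kappa_m}$ and $\kappa_m^{-1}\ln C_\delta\to0$,
lemma~\ref{tube} with $\epsilon=\epsilon_3$ shows that $\phi\ge-1$
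somewhere in the closure of $Z_{\epsilon_3}$. Consider the component of
$Z\cap U$ that contains such a point. By Siu's theorem \cite{Siu}, the
points where the Lelong number
\[
 \nu(z)=\lim_{r\to0}\ \frac{1}{\ln r}\sup_{\dist(z',z)<r}\phi(z')
\]
is at least a given positive number form a proper analytic subset of this
component. By lemma~\ref{dense}, such a subset cannot contain all the
points of $\Sigma$ in the component. Let $e^\Lambda>1$ be a Lipschitz
constant for the inverses of the $T_{uv}$ with $|u|=|v|=b$. We can then
choose $z\in\Sigma$ with $\nu(z)<1/(4\Lambda)$.

By (\ref{selfsim}) there are maps $T_j$, $j\ge1$, with $z\in T_j\Sigma$.
Each is obtained from the previous one, starting from the identity, by
composing on the right with some $T_{uv}$, $|u|=|v|=b$. Let $\Phi_j$ be
the supremum of $\phi$ on $T_jZ_{\epsilon_4}$. This set contains the ball
of $Z$ of radius $\epsilon_4e^{-\Lambda j}$ about $z$, so
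$\Phi_j\ge-j/4-O(1)$. Hence $\Phi_j-\Phi_{j+1}<1/3$ for some $j$. Fix
this $j$ and put $T=T_{j+1}$.

The map $T$ sends the closure of $Z_{\epsilon_1}$ into
$T_jZ_{\epsilon_4}$. Apply lemma~\ref{tube} with $\epsilon=\epsilon_1$ to
$F_m\circ T$, and let first $m\to\infty$ and then $\delta\to0$. This
gives
\[
 \limsup_{m\to\infty}\kappa_m^{-1}\ln\|F_m\circ T\|_U\le\Phi_j .
\]
On the other hand, $TU'$ is a neighborhood of $TZ_{\epsilon_4}$ in $X$.
So for infinitely many $m$,
\[
 \kappa_m^{-1}\ln\|F_m\circ T\|_{U'}\ge\Phi_{j+1}-1/12 .
\]
As $1/3+1/12<1/2$, the map $T$ has both required properties for large $m$
in this subsequence, a contradiction.
\end{proof}

Once the doubling index is bounded, a word of bounded length detects the
function. To show this we use a standard consequence of Cartan's
theorem~B and the open mapping theorem \cite[Chs.~V and VIII]{GR}.
Holomorphic functions bounded by $1$ on an analytic set extend from its
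trace on a fixed small ball about any of its points to that ball, with a
fixed bound. In particular, the functions of $\cF$ with $\|F\|_U\le1$
form a normal family on $U$ and are uniformly Lipschitz on $U'$.

\begin{lemma}\label{bounded}
For each $m$ there is $m'$ such that every $F\in\cF$ with
$\kappa(F)\le m$ satisfies $|F(A_w)|\ge\|F\|_U/m'$ for some word with
$2b\le|w|\le m'$.
\end{lemma}

\begin{proof}
Otherwise there are $F_j$ with $\|F_j\|_U=1$ and
$\|F_j\|_{U'}\ge e^{-m}$ that converge locally uniformly on $U$ to a
holomorphic function $f$ vanishing at all $A_w$ with $|w|\ge2b$. Let $O$
be the set of points of $Z\cap U$ near which $f$ vanishes on $X$. It is
open, and by lemma~\ref{dense}, whose proof uses only long words, it
contains every $P_w$.

It is also closed in $Z\cap U$. Let $z_0$ be a limit point, let
$\sigma_z$ be as in the last proof, and take $z_1\in O$ close to $z_0$.
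For all $A\in X$ close enough to $z_0$, the holomorphic function
$z\mapsto f(\sigma_zA)$ vanishes near $z_1$. It therefore vanishes at
$z_0$, which says that $f(A)=0$. Thus $O=Z\cap U$, and $F_j\to0$
uniformly on a thin tube $Z_{\epsilon_3}^\delta$. Lemma~\ref{tube} then
gives $\|F_j\|_{U'}\to0$, a contradiction.
\end{proof}

The last two lemmas combine as follows. Suppose that $\kappa(F)\le D$,
with $D\ge2$. Apply lemma~\ref{halve} until the index falls below $m$.
This takes at most $1+\log_2D$ steps, and since the indices decrease
geometrically, it reduces the norm on $U$ by a factor of at most
$e^{2m\kappa(F)}$. Then apply lemma~\ref{bounded}. We obtain a constant
$C_1$, independent of $F$ and $D$, and a word $w$ with
\begin{equation}
 2b\le|w|\le C_1\ln D,\qquad
 \|F\|_U\le e^{C_1(1+\kappa(F))}\,|F(A_w)| .
 \label{detect}
\end{equation}

For duality this estimate must be made linear in $F$. Let $D=e^{cn}$,
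take $F\in\cF$ not identically zero on $U$, and define
\[
 R=\max_{2b\le|w|\le n}|F(A_w)|+e^{-D}\|F\|_U,\qquad
 S_j=\max_{|u|=|v|=jb}\|F\circ T_{uv}\|_U ,
\]
with $S_0=\|F\|_U$. The numbers $r_j=\ln(S_j/R)$ do not increase, and
$r_0\le D$. Let $j_*=\lfloor n/(4b)\rfloor$, and suppose that
$r_{j_*}>0$. For each $j<j_*$ there is $T=T_{uv}$ with $|u|=|v|=jb$ (the
identity if $j=0$) such that $\|F\circ T\|_{U'}\ge S_{j+1}$. Then
$\kappa(F\circ T)\le r_j-r_{j+1}\le D$. Apply (\ref{detect}) to
$F\circ T$. If $c\le1/(2C_1)$, the word $uwv$ has length at most $n$, and
so $r_{j+1}\le C_1(1+r_j-r_{j+1})$. Equivalently,
\[
 r_{j+1}-C_1\le\frac{C_1}{1+C_1}\,(r_j-C_1) .
\]
Choose $c$ also smaller than $\ln(1+1/C_1)/(4b)$. Iteration then gives
$r_{j_*}\le C_1+1$ for large $n$. This bound is trivial if
$r_{j_*}\le0$, so in either case
\begin{equation}
 S_{j_*}\le e^{C_1+1}R .
 \label{linear}
\end{equation}

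Now abbreviate $\langle F(A_w)\rangle_n$ to $\langle F\rangle_n$. Random
words of lengths $n$ and $n'\ge n$ can be coupled so that they share
their first and last $\lfloor n/2\rfloor$ letters. Remove $j_*b$ letters
from each end of both. By (\ref{contract}), for large $n$ the remaining
products lie in $U'$ and within $C\theta^{n/4}$ of each other. The
Lipschitz bound gives
\[
 |\langle F\rangle_{n'}-\langle F\rangle_n|\le C\theta^{n/4}S_{j_*} .
\]
Thus the limit $\langle F\rangle_\infty$ exists, and by (\ref{linear}) it
differs from $\langle F\rangle_n$ by at most $R/2$ once $n\ge n_0$, where
$n_0$ depends neither on $F$ nor on the probabilities. Fix a word $w_0$
of length $2b$ and apply this to $F-F(A_{w_0})$. For every $F\in\cF$ we
find
\[
 |\langle F\rangle_\infty-\langle F\rangle_n|\le
 \frac12\max_{2b\le|w|\le n}|F(A_w)-F(A_{w_0})|+e^{-D}\|F\|_U .
\]
By the Hahn--Banach theorem, a linear functional bounded by the sum of
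two seminorms is a sum of two functionals, one bounded by each. So there
are numbers $c_w$ with $\sum|c_w|\le1/2$ such that, for all $F\in\cF$,
\begin{equation}
 \Big|\langle F\rangle_\infty-\langle F\rangle_n
 -\sum_{2b\le|w|\le n}c_w\big(F(A_w)-F(A_{w_0})\big)\Big|
 \le e^{-D}\|F\|_U .
 \label{quadrature}
\end{equation}
Define $\xi^*$ by starting from the probabilities of the words of length
$n$, adding $\operatorname{Re}c_w$ at each $w$, and subtracting
$\sum\operatorname{Re}c_w$ at $w_0$. Then $\xi^*\in\cC_n$. A payoff
function is real on $\Gamma$, has $\|F\|_U\le C$, and has
$\langle F\rangle_\infty=\gamma$ by (\ref{cesaro}). For these functions
the real part of (\ref{quadrature}) is (\ref{equalizer}), and the theorem
is proved.

As an application, consider the Ising chain with coupling $J\ne0$ in a
random field $\pm h\ne0$, the test case of Ref.~\cite{Mainieri}. At
inverse temperature $\beta>0$ its transfer matrices are
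\begin{equation}
 A_\pm=\begin{pmatrix}e^{\beta J}&e^{-\beta J}\\
 e^{-\beta J}&e^{\beta J}\end{pmatrix}
 \begin{pmatrix}e^{\pm\beta h}&0\\0&e^{\mp\beta h}\end{pmatrix} .
\end{equation}
They are positive and invertible, so (\ref{game}) gives the quenched free
energy $-\gamma/\beta$ with doubly exponential accuracy at every
temperature. The same is true on a strip of width $W$, where each
transfer matrix is a tensor power of the first factor times a positive
diagonal matrix. There the determinant guarantees of the order of
$N^{1+1/(2^W-1)}$ digits, which is barely more than linear, whereas
(\ref{game}) gives $e^{cN}$ digits with $c$ depending on $W$.

The heat capacity of the chain, $\beta^2\gamma''(\beta)$, requires
(\ref{main}) to hold uniformly near a given $\beta_0$. The matrices
$A_\pm$ have no common eigenvector, since the eigenvectors of
$A_-^{-1}A_+$ are the coordinate vectors. Hence $V=\mathbb C^2$, and
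$G^0$, being irreducible and containing the scalars, is $GL_2(\mathbb C)$
for every $\beta$. The constants in (\ref{dom}) and (\ref{contract}) are
locally uniform, so the same $U_0$, $U$, $U'$, $b$ and $\cF$ serve for
all $\beta$ near $\beta_0$. In lemmas~\ref{halve} and~\ref{bounded},
allow the counterexamples to belong to values of $\beta$ that tend to
$\beta_0$. Each limit in those proofs is taken with the words held fixed,
and the matrices of these words converge to the ones at $\beta_0$, so the
same contradictions result. Thus $c$ and $n_0$ are locally uniform. The
exponent of positive matrices is analytic in their entries
\cite{Ruelle79}. The central second difference quotient of $\gamma_n$
with step $\exp(-e^{cn}/4)$ therefore gives $\gamma''(\beta_0)$ with
error $O(\exp(-e^{cn}/2))$.

In summary, the number of cycles needed for the Lyapunov exponent, and
the size of the linear program that combines them, grow only as a power
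of the number of digits. Polynomial cost can also be reached by
discretizing the transfer operator \cite{Bai09,BS}, and no advantage in
running time over such methods is claimed. They work from the matrix
entries, whereas (\ref{game}) needs only the growth rates of periodic
samples and does not even refer to the size of the matrices. Two
limitations remain. The constant $c$ comes from compactness arguments and
is not explicit, so for a certified error bar at a given $n$ one still
needs estimates like those of Ref.~\cite{JM}. Also, the theorem does not
cover singular matrices, or products that are not dominated, such as the
Anderson model at energies in its spectrum.

\end{document}
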